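# The Laws That Survive Epistemic Modals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sentences containing 'might' and 'must' provide counterexamples to classical laws such as distributivity. Holliday and Mandelkern responded by retreating from classical logic to orthologic, leaving open whether this gives up more than is necessary. We answer that question for the epistemic frames that they construct from possible worlds. First, the laws of 'and', 'or', and 'not' that survive the substitution of epistemic sentences are exactly those of the minimal orthologic: every other law has a counterexample built from finitely many worlds. Second, the logic of epistemic frames is maximal, in that every proper strengthening makes it contradictory to be ignorant about some finite set of independent facts. Third, once the laws themselves may mention modals, the surviving laws form a $\Pi^0_1$-complete set, so no effective system of schemata captures them all.

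**Keywords:** epistemic modals, orthologic, possibility semantics, schematic validity, undecidability

## 1 Introduction

Suppose a coin has been tossed and nobody has looked at it. Then (1) is unremarkable, while (2) is incoherent:

(1) It might be heads and it might be tails, and it is either heads or tails.

(2) #Either it is heads and might be tails, or it is tails and might be heads.

Yet (2) follows from (1) by distributivity (Mandelkern 2019, building on Yalcin 2007). On the strength of such examples, Holliday and Mandelkern (2024), henceforth HM, replace the classical logic of the connectives by the minimal orthologic $\mathsf O$. They also construct from each Boolean algebra an *epistemic frame*, in which non-modal reasoning is classical but $p\wedge\Diamond\neg p$ is a contradiction.

Their stated aim is to depart from classical logic as little as possible. A few counterexamples cannot show that this aim has been met, since there are orthologics stronger than $\mathsf O$ that avoid even orthomodularity (Harding 1988). HM observe that they have no general argument against these stronger logics (§ 2.5), and they return to the problem in their conclusion. Which classical laws really survive epistemic modals?

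Our goal is to answer this question for the logic $\vDash_{\mathbf{EB}}$ of epistemic frames. Call a schema a *law* if all its instances, including the modal ones, are valid. We prove three results.

- The laws of $\wedge,\vee,\neg$ are exactly those of $\mathsf O$ (Theorem 4.6). This is our main theorem.
- Every proper strengthening of $\vDash_{\mathbf{EB}}$ makes a plain avowal of ignorance contradictory (Theorem 5.1). Together with the main theorem, this gives a single argument against all stronger orthologics.
- The laws of $\wedge,\vee,\neg,\Box$ are not recursively enumerable (Theorem 6.3), although $\vDash_{\mathbf{EB}}$ is decidable.

We make the question precise in § 2 and review the semantics in § 3. The three results are proved in §§ 4–6. We discuss related work in § 7 and conclude in § 8.

## 2 Desiderata

### 2.1 Laws

Following HM, we use two kinds of variables. Propositional variables $p,q,\dots$ stand for arbitrary propositions, and Boolean variables $\mathtt p,\mathtt q,\dots$ stand for non-modal ones.

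**Definition 2.1.** The language $\mathcal L$ is generated from $\top$ and the propositional variables by $\neg$ and $\wedge$, and $\mathcal{EL}$ adds $\Box$. The language $\mathcal{EL}^*$ is like $\mathcal{EL}$ but with Boolean variables in place of propositional variables. Its $\Box$-free formulas are *Boolean*. We define $\bot$, $\vee$, and $\Diamond$ by duality.

A *sequent* $\varphi\Rightarrow\psi$ is a pair of $\mathcal{EL}$-formulas. An *instance* of it results from uniformly substituting $\mathcal{EL}^*$-formulas for its variables. For $\varphi,\psi\in\mathcal L$, we write $\varphi\vdash_{\mathsf O}\psi$ if the sequent is derivable in the minimal orthologic, or equivalently, if $\varphi\le\psi$ holds identically in all ortholattices.

**Definition 2.2.** A *logic* is a transitive relation $\vdash$ on $\mathcal{EL}^*$ that contains all instances of the sequents derivable in $\mathsf O$, is closed under uniform substitution of Boolean formulas for Boolean variables, and obeys these rules:

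- if $\varphi\vdash\psi$ and $\varphi\vdash\chi$, then $\varphi\vdash\psi\wedge\chi$;
- if $\varphi\vdash\psi$, then $\neg\psi\vdash\neg\varphi$ and $\Box\varphi\vdash\Box\psi$.

A *law* of $\vdash$ is a sequent all of whose instances belong to $\vdash$. A *connective law* is a law in the language $\mathcal L$.

For example, HM's system $\mathsf{EO}^+$, restricted to $\mathcal{EL}^*$, is a logic. It proves distributivity for Boolean formulas, but distributivity is not one of its laws.

### 2.2 Ignorance

Other things being equal, we want as many laws as possible. But an account of 'might' must allow us to say that we do not know how things are.

**Definition 2.3.** For a finite set $\Phi$ of Boolean variables, let $W_\Phi$ be the set of *state descriptions*, the conjunctions containing exactly one of $\mathtt p,\neg\mathtt p$ for each $\mathtt p\in\Phi$. Let
$$\iota_\Phi=\bigwedge_{w\in W_\Phi}\Diamond w.$$
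A logic *permits ignorance* if $\iota_\Phi\nvdash\bot$ for every $\Phi$.

Thus $\iota_\Phi$ says, of several tossed coins, that each combination of outcomes might have occurred. A logic that declares this contradictory is too strong.

## 3 Possibility semantics

### 3.1 Review of compatibility frames and epistemic frames

**Definition 3.1.** A *compatibility frame* is a nonempty set $S$ of *possibilities* with a reflexive, symmetric relation $\between$. For $X\subseteq S$, let
$$\neg X=\{x\in S\mid \text{no } y\between x \text{ belongs to } X\}.$$
A set $X$ is *regular* if $X=\neg\neg X$. A *model* assigns a regular set to each variable. The value $[\![\varphi]\!]$ of a formula is computed using $\cap$ and $\neg$, and $x\Vdash\varphi$ means $x\in[\![\varphi]\!]$.

We always have $X\subseteq\neg\neg X$ and $\neg\neg\neg X=\neg X$, and the regular sets form an ortholattice. Call $T\subseteq S$ *dense at* $x$ if every $y\between x$ is compatible with some member of $T$. Then $x\Vdash\varphi\vee\psi$ iff $[\![\varphi]\!]\cup[\![\psi]\!]$ is dense at $x$.

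**Theorem 3.2** (Goldblatt 1974). If $\varphi\vdash_{\mathsf O}\psi$, then $[\![\varphi]\!]\subseteq[\![\psi]\!]$ in every model. Otherwise the inclusion fails in some finite model.

**Definition 3.3** (HM). The *epistemic frame* $B^{\mathsf e}$ of a nontrivial Boolean algebra $B$ has as its possibilities the pairs $(a,i)$ with $0\ne a\le i$, where
$$(a,i)\between(a',i')\quad\text{iff}\quad a\wedge a'\neq0\ \text{ and }\ a\vee a'\le i\wedge i'.$$
For a regular set $U$, we put $(a,i)\in\Box U$ iff $(a',i')\in U$ whenever $a\le a'\le i'\le i$. The *epistemic extension* $O(B^{\mathsf e})$ is the ortholattice of regular sets, equipped with $\Box$.

For $b\in B$, let $e(b)=\{(a,i)\mid a\le b\}$. Boolean variables take values of the form $e(b)$, while propositional variables may take any regular set as value. For $\varphi,\psi\in\mathcal{EL}^*$, we write $\varphi\vDash_{\mathbf{EB}}\psi$ if $[\![\varphi]\!]\subseteq[\![\psi]\!]$ in all models based on epistemic frames.

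When $B=\wp(W)$, possibilities are pairs $(A,I)$ of sets of worlds. Let $\mathcal M_\Phi$ be the model on $\wp(W_\Phi)^{\mathsf e}$ in which $\mathtt p$ has the value $e(\{w\mid \mathtt p\text{ occurs positively in }w\})$.

**Theorem 3.4** (HM, Lemmas 5.2 and 5.8, Theorem 5.7, Proposition A.8).

1. The regular sets are closed under $\Box$, and $e$ embeds $B$ into $O(B^{\mathsf e})$.
2. If $U$ is regular, $(a,i)\in U$, and $a\le i'\le i$, then $(a,i')\in U$.
3. $(a,i)\in\Box e(b)$ iff $i\le b$, and $(a,i)\in\Diamond e(b)$ iff $a\wedge b\ne0$.
4. If the variables of $\varphi,\psi\in\mathcal{EL}^*$ belong to $\Phi$, then $\varphi\vDash_{\mathbf{EB}}\psi$ iff $[\![\varphi]\!]\subseteq[\![\psi]\!]$ in $\mathcal M_\Phi$.

In particular, $\vDash_{\mathbf{EB}}$ is a decidable logic. It permits ignorance, since $\iota_\Phi$ is true in $\mathcal M_\Phi$ at $(W_\Phi,W_\Phi)$, and only there.

If distinct worlds satisfy distinct state descriptions, we identify each world with its description. Then by part 3, the formula
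$$\chi_{A,I}=\bigvee A\ \wedge\bigwedge_{w\in A}\Diamond w\ \wedge\ \Box\bigvee I$$
is true at exactly the possibilities $(A,I')$ with $I'\subseteq I$.

**Lemma 3.5.** A sequent $\varphi\Rightarrow\psi$ is a law of $\vDash_{\mathbf{EB}}$ iff $[\![\varphi]\!]\subseteq[\![\psi]\!]$ in every model based on $\wp(W)^{\mathsf e}$ for a finite $W$.

*Proof.* An invalid instance fails in some $\mathcal M_\Phi$. Giving each propositional variable the value of the formula substituted for it then refutes the sequent in a finite frame.

Conversely, suppose the sequent fails in $\wp(W)^{\mathsf e}$ with $W$ finite. Interpret finitely many Boolean variables so that distinct worlds satisfy distinct state descriptions. By Theorem 3.4.2, each regular $U$ is the union, and hence the join, of the sets $[\![\chi_{A,I}]\!]$ for $(A,I)\in U$. So the value of each propositional variable is defined by an $\mathcal{EL}^*$-formula, and substituting these formulas gives an invalid instance. ∎

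### 3.2 Levels

Call the nonzero elements of $B$ *levels*. For a set $X$ of levels, let $X^\sharp$ be the set of all $(a,i)$ such that the interval $[a,i]$ is included in $X$.

**Lemma 3.6.** Let $X,Y$ be sets of levels and $U$ a regular set.

1. $X^\sharp\cap Y^\sharp=(X\cap Y)^\sharp$ and $\neg X^\sharp=(X^c)^\sharp$, where $X^c$ is the set of levels outside $X$. Hence $X^\sharp$ is regular.
2. $\Box U=\{c\mid(c,c)\in U\}^\sharp$. In particular, $\Box X^\sharp=X^\sharp$.
3. $(c,c)\in\Diamond U$ iff $(a,c)\in U$ for some $a$.

*Proof.* We use two observations. First, $(a,i)\between(c,c)$ iff $c\in[a,i]$. Second, if $(a,i)\between(a',i')$, then $a\vee a'$ lies in both $[a,i]$ and $[a',i']$. Part 1 follows directly.

For part 2, the inclusion from left to right is immediate. Conversely, suppose $(c,c)\in U$ for all $c\in[a,i]$, and let $a\le a'\le i'\le i$. Any $(a'',i'')\between(a',i')$ is compatible with $(c,c)$ for $c=a'\vee a''\in[a,i]$. Hence $(a',i')\in\neg\neg U=U$.

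For part 3, parts 1 and 2 show that $(c,c)\in\Diamond U$ iff $(c,c)\notin\neg U$. This holds iff $a\le c\le i$ for some $(a,i)\in U$. Now apply Theorem 3.4.2. ∎

A *level formula* is one built from formulas of the form $\Box\varphi$ using $\neg$ and $\wedge$. For such a $\theta$, write $c\vDash\theta$ for $(c,c)\Vdash\theta$. By Lemma 3.6, the connectives behave classically at each level, and $(a,i)\Vdash\theta$ iff every level in $[a,i]$ satisfies $\theta$.

## 4 Constructing counterexamples from worlds

Given a finite countermodel to a sequent, we wish to simulate it inside an epistemic frame. The following example shows how far from classical the simulation can be.

**Example 4.1.** Let $W=\{1,2,3\}$, $\varphi=\chi_{\{1,2\},W}$, and $\psi=\chi_{\{1,3\},W}$. Thus $\varphi$ says that the outcome is 1 or 2 and might be either. The possibilities compatible with $(W,W)$ are those of the form $(A,W)$. Each is compatible with $(\{1,2\},W)$ or with $(\{1,3\},W)$, and these two are compatible with each other. So no $(A,W)$ makes any of $\varphi\wedge\psi$, $\varphi\wedge\neg\psi$, $\neg\varphi\wedge\psi$, $\neg\varphi\wedge\neg\psi$ true. Hence $(W,W)$ makes all four false.

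The difficulty in general is that an epistemic frame contains *every* pair $(A,I)$. To make a disjunction true at a chosen possibility, we must supply a witness for all of its neighbors, including those that correspond to nothing in the countermodel.

### 4.1 Pieces

Fix a compatibility frame $(S,\between)$, whose elements we call *labels*.

**Definition 4.2.** A *piece* $P$ on a set $W$ consists of a nonempty *region* $A_P\subseteq W$, a family $\mathcal D_P\subseteq\wp(W)$ closed under subsets, a *label* $s_P\in S$, and an *order* $k_P\in\mathbb N$. It is *live at* $C$ if $A_P\subseteq C\in\mathcal D_P$.

We will repeatedly use the fact that a piece live at $C$ is live at every subset of $C$ that includes its region. The idea is that when $P$ is live at $C$, the possibility $(A_P,C)$ imitates $s_P$, to a depth measured by $k_P$.

Given a collection of pieces, a *challenge* is a tuple $(P,C,A,T)$ in which $k_P\ge2$, $P$ is live at $C$, $A\subseteq C$, and $T$ is dense at $s_P$. A *reply* is a piece $Q$ such that
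$$s_Q\in T,\qquad k_Q\ge k_P-2,\qquad A_Q\subseteq C,\qquad Q\text{ is live at }A\cup A_Q.$$
The reply *hits* if $A_Q$ meets $A$. We want two properties:

- **(G1)** If $P$ and $Q$ are live at the same set and their regions meet, then $s_P\between s_Q$.
- **(G2)** Every challenge $(P,C,A,T)$ in which $A$ meets $A_P$ has a reply that hits.

Every $\mathcal L$-formula is equivalent in $\mathsf O$ to one in *negation normal form*, built from $\top$, $\bot$, variables, and negated variables by $\wedge$ and $\vee$. The *depth* of such a formula is its maximal nesting of $\vee$.

**Lemma 4.3.** Let $V$ be a valuation on $(S,\between)$, and suppose a collection of pieces on $W$ satisfies (G1) and (G2). Define a valuation $V'$ on $\wp(W)^{\mathsf e}$ by $V'(p)=\neg\neg X_p$, where
$$X_p=\{(A_P,C)\mid P\text{ is live at }C\text{ and }s_P\in V(p)\}.$$
Let $\varphi$ be in negation normal form, with depth at most $d$. If $P$ is live at $C$, $k_P\ge2d$, and $s_P\Vdash\varphi$, then $(A_P,C)\Vdash\varphi$.

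*Proof.* By induction on $\varphi$. The cases of $\top$, $\bot$, $p$, and $\wedge$ are immediate.

Suppose $s_P\Vdash\neg p$. If $(A_P,C)$ were compatible with some $(A_Q,C')$, where $Q$ is live at $C'$ and $s_Q\in V(p)$, then the two regions would meet and both pieces would be live at $A_P\cup A_Q$. By (G1), $s_P\between s_Q$, a contradiction. So $(A_P,C)\in\neg X_p=\neg V'(p)$.

Suppose $s_P\Vdash\varphi_1\vee\varphi_2$, so that $T=[\![\varphi_1]\!]\cup[\![\varphi_2]\!]$ is dense at $s_P$. Let $(A,I)\between(A_P,C)$. Then $A$ meets $A_P$, and $P$ is live at $A\cup A_P\subseteq C\cap I$. By (G2), the challenge $(P,A\cup A_P,A,T)$ has a reply $Q$ that hits. The possibility $(A_Q,A\cup A_Q)$ is compatible with $(A,I)$. Since $k_Q\ge2(d-1)$, it makes $\varphi_1$ or $\varphi_2$ true by the inductive hypothesis. Hence $(A_P,C)\Vdash\varphi_1\vee\varphi_2$. ∎

### 4.2 Gadgets

To build pieces satisfying (G1) and (G2), we need a stronger inductive hypothesis.

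**Definition 4.4.** Let $s\in S$ and $n\in\mathbb N$. A *gadget of type* $(s,n)$ is a finite set $W$, partitioned into nonempty *columns*, with a collection of pieces, some designated as *main*, that satisfies (G1), (G2), and the following:

- **(G3)** Every challenge $(P,C,A,T)$ with $P$ main has a reply that hits or is main.
- **(G4)** The region of each main piece includes a column, and distinct main pieces are never live at the same set.
- **(G5)** Some main piece, the *root*, has region $W$, label $s$, and order $n$, and is live at $W$. If $n\ge1$, then for each $t\between s$, some piece of label $t$ and order $n-1$ is live at $W$ and has a region meeting every column.

The construction arranges worlds in rows and columns. The main pieces are unions of columns. A main piece replies to a challenge with one of its rows when it can, and otherwise tries a smaller main piece. The rows get their own replies from smaller gadgets placed in their cells. Those gadgets could clash with the main pieces, so each is switched off when its whole column is present. Finally, extra worlds called links allow a cell that is still switched on to reply for one that is not.

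**Proposition 4.5.** If $S$ is finite, there is a gadget of every type $(s,n)$.

*Proof.* By induction on $n$. For $n=0$, take one world, one column, and one main piece with label $s$ and order $0$, live at that column. Now let $n\ge1$.

**The index tree.** We build a finite tree whose nodes $u$ have labels $s_u$ and orders $k_u$. Its top node $\epsilon$ has label $s$ and order $n$. If $k_u\ge1$ and $t\between s_u$, we call $r=(u,t)$ a *row index of* $u$, and we give $u$ three children $(r,0),(r,1),(r,2)$, each of label $t$ and order $k_u-1$. Write $v\prec u$ if $v$ is a proper ancestor of $u$. In that case, let $v^u$ be the child of $v$ on the path to $u$.

Let $\Gamma$ be the set of functions from row indices to $\{0,1,2\}$. Put $\Gamma_\epsilon=\Gamma$, and for a row index $r$ of $u$, put
$$\Gamma_{(r,j)}=\{\gamma\in\Gamma_u\mid\gamma(r)=j\}.$$
Say that $\gamma,\gamma'\in\Gamma_u$ are *opposed at* $u$ if they differ on every row index of $u$. Membership in $\Gamma_u$ constrains only the row indices used on the path to $u$, and there are three possible values. Hence:

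- **(T1)** $\Gamma_u\subseteq\Gamma_v$ iff $v=u$ or $v\prec u$.
- **(T2)** If $\gamma,\gamma'$ are opposed at $u$, then no child $u'$ of $u$ has both in $\Gamma_{u'}$.
- **(T3)** If $k_u\ge1$, any two members of $\Gamma_u$ are both opposed at $u$ to some member of $\Gamma_u$.

**The worlds.** For each row index $r=(u,t)$ and $\gamma\in\Gamma_u$, take a gadget $\mathcal G_{r,\gamma}$ of type $(t,k_u-1)$. Call its set of worlds the *cell* $W_{r,\gamma}$. For each $\gamma'$ opposed to $\gamma$ at $u$, take a further world $f_{r,\gamma,\gamma'}$, a *link attached to* that cell. Let $W$ be the disjoint union of all cells and links.

- The *column* $K_\gamma$ consists of the cells $W_{r,\gamma}$ and the links $f_{r,\gamma',\gamma}$, as $r$ and $\gamma'$ vary.
- The *row* $R_r$ consists of the cells $W_{r,\gamma}$, as $\gamma$ varies, and the links attached to them.

Thus a link lies in the same row as the cell to which it is attached, but in a different column. For $C\subseteq W$, let $F(C)=\{\gamma\mid K_\gamma\subseteq C\}$. Say that $C$ *activates* the cell $W_{r,\gamma}$ if $C$ includes one of the columns of the smaller gadget $\mathcal G_{r,\gamma}$.

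**The pieces.** There are four kinds. For each, we state the condition on $C$ that defines $\mathcal D_P$. All these conditions are preserved under shrinking $C$.

(a) For each node $u$, the *main piece* $M_u$ has region $A_u=\bigcup_{\gamma\in\Gamma_u}K_\gamma$, label $s_u$, and order $k_u$. Its condition is that $F(C)\subseteq\Gamma_u$ and that $C$ activates no cell $W_{r,\gamma}$ for which $r$ is a row index of some $v\prec u$ and $\gamma\in\Gamma_v\setminus\Gamma_{v^u}$.

(b) For each $r=(u,t)$, the *row piece* has region $R_r$, label $t$, and order $k_u-1$. Its condition is $F(C)\subseteq\Gamma_u$.

(c) For each piece $P$ of $\mathcal G_{r,\gamma}$, where $r=(u,t)$, there is an *inner copy* of $P$ with the same region, label, and order. Its condition is
$$C\cap W_{r,\gamma}\in\mathcal D_P,\qquad\gamma\notin F(C),\qquad F(C)\subseteq\Gamma_u.$$

(d) If $P$ is main in $\mathcal G_{r,\gamma}$ and $f$ is a link attached to $W_{r,\gamma}$, the *linked piece* $P+f$ is like the inner copy of $P$ but with region $A_P\cup\{f\}$.

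Only the pieces of kind (a) are main in the new gadget. Every other piece lies within a single row.

**Verification of (G4) and (G5).** If $M_u$ is live at $C$, then $F(C)=\Gamma_u$. So (G4) follows from (T1). For (G5), use $M_\epsilon$ and the row pieces with indices $(\epsilon,t)$.

**Verification of (G1).** Consider two distinct pieces that are live at $C$ and whose regions meet. By (G4), at most one is main.

Suppose one is $M_u$ and the other, $Q$, lies in the row with index $r=(v,t)$. Then $\Gamma_u=F(C)\subseteq\Gamma_v$, so $v=u$ or $v\prec u$.

- Suppose $Q$ is the row piece. Then $C$ activates every cell of the row. Since $M_u$ is live, this excludes $v\prec u$. So $v=u$, and $t\between s_u$ as required.
- Suppose $Q$ comes from $\mathcal G_{r,\gamma}$. Then $\gamma\notin F(C)=\Gamma_u$, so $v\prec u$ and the cell $W_{r,\gamma}$ is disjoint from $A_u$. Hence $Q=P+f_{r,\gamma,\gamma'}$ with $\gamma'\in\Gamma_u\subseteq\Gamma_{v^u}$. By (T2), $\gamma\notin\Gamma_{v^u}$. But $P$ is main in $\mathcal G_{r,\gamma}$, so $C$ activates $W_{r,\gamma}$ by (G4) for that gadget. This contradicts the fact that $M_u$ is live.

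Suppose instead that neither is main, so both lie in one row $R_r$.

- Suppose one is the row piece and the other comes from a piece $P$ of $\mathcal G_{r,\gamma}$. Then $W_{r,\gamma}\subseteq C$, so in $\mathcal G_{r,\gamma}$ both $P$ and the root are live at $W_{r,\gamma}$. That root has the same label as the row piece, so (G1) for $\mathcal G_{r,\gamma}$ applies.
- Otherwise both come from pieces of the same $\mathcal G_{r,\gamma}$ that are live at $C\cap W_{r,\gamma}$. If their regions meet within the cell, (G1) for that gadget applies. If they share a link, the two underlying pieces are main and hence identical by (G4), so the labels agree.

**Verification of (G2) and (G3) for main pieces.** Let $(M_u,C,A,T)$ be a challenge. By density, choose $t\in T$ with $t\between s_u$, and let $r=(u,t)$. The row piece with index $r$ is live at $C$. If $A$ meets $R_r$, it is a reply that hits.

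Assume then that $A$ misses $R_r$. Since $F(C)=\Gamma_u$ and $R_r$ meets $K_\gamma$ for each $\gamma\in\Gamma_u$, we have:

$(*)$ No subset of $C$ that misses $R_r$ includes a column of $W$.

The regions of the three children $(r,j)$ partition $A_u$. Choose one of these children, $u'$, in such a way that $A$ meets $A_{u'}$ if it meets $A_u$. Let $C'=A\cup A_{u'}$. By $(*)$, $F(C')=\Gamma_{u'}$. If $M_{u'}$ is live at $C'$, it is a main reply, and it hits whenever $A$ meets $A_u$.

If $M_{u'}$ is not live at $C'$, then $C'$ activates some $W_{r',\gamma}$ with $r'=(v,t')$, $v\prec u'$, and $\gamma\in\Gamma_v\setminus\Gamma_{v^{u'}}$. We cannot have $v\prec u$, since then $v^{u'}=v^u$ and $M_u$ would not be live at $C\supseteq C'$. So $v=u$ and $\gamma\notin\Gamma_{u'}$. The cell is therefore disjoint from $A_{u'}$, and so $A$ itself activates it. In particular, $r'\ne r$.

Since $t'\between s_u$, density gives $t''\in T$ with $t''\between t'$. By (G5), $\mathcal G_{r',\gamma}$ has a piece $Q$ of label $t''$ and order $k_u-2$ that is live at $W_{r',\gamma}$ and meets every column of $\mathcal G_{r',\gamma}$. As $A$ includes one of those columns, $A_Q$ meets $A$. The set $A\cup W_{r',\gamma}$ is included in $C$ and misses $R_r$. By $(*)$, the inner copy of $Q$ is live at this set, so it is a reply that hits.

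**Verification of (G2) for inner and linked pieces.** It suffices to prove the following.

*Claim.* Let $(P,C,A,T)$ be a challenge to the inner copy of a piece $P$ of $\mathcal G_{r,\gamma}$. Suppose that $A$ meets $A_P$, or that $P$ is main in $\mathcal G_{r,\gamma}$ and $A$ contains a link $f$ attached to $W_{r,\gamma}$. Then there is a reply that hits.

In $\mathcal G_{r,\gamma}$, consider the challenge $(P,\,C\cap W_{r,\gamma},\,A\cap W_{r,\gamma},\,T)$. Obtain a reply $Q$ from (G2) in the first case and from (G3) in the second. If $Q$ hits, use its inner copy. Otherwise $Q$ is main, and we use $Q+f$. In either case, the first requirement in (c) holds at $A\cup A_Q$ because $Q$ is a reply, and the other two are inherited from $C$. This proves the Claim.

**Verification of (G2) for row pieces.** Consider a challenge with components $C,A,T$ to the row piece with index $r=(u,t)$, where $A$ meets $R_r$. Call $\gamma\in\Gamma_u$

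- *touched* if $A$ meets $W_{r,\gamma}$ or contains a link attached to it;
- *blocked* if $K_\gamma\subseteq A\cup W_{r,\gamma}$.

Some $\gamma$ is touched. Suppose a touched $\gamma$ is not blocked. Then the inner copy of the root of $\mathcal G_{r,\gamma}$ is live at $A\cup W_{r,\gamma}\subseteq C$. It has the same label and order as the row piece, so the Claim supplies a reply that hits.

Otherwise every touched $\gamma$ is blocked. If $\gamma$ is blocked, then $A$ contains all the links $f_{r,\gamma',\gamma}$, so every $\gamma'$ opposed to $\gamma$ at $u$ is touched. By (T3), every member of $\Gamma_u$ is therefore blocked. Hence $A_u\subseteq A\cup R_r\subseteq C$. It follows that all the row pieces of $u$ are live at $C$, and that $A$ meets every one of their regions. Since $s_u\between t$ and $T$ is dense at $t$, some $t'\in T$ is compatible with $s_u$. The row piece with index $(u,t')$ is a reply that hits. ∎

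### 4.3 Completeness

We can now prove the main theorem.

**Theorem 4.6.** For $\varphi,\psi\in\mathcal L$, the following are equivalent:

1. $\varphi\vdash_{\mathsf O}\psi$;
2. $\varphi\Rightarrow\psi$ is a law of $\vDash_{\mathbf{EB}}$;
3. for every finite $W$ and every model on $\wp(W)^{\mathsf e}$, if $(W,W)\Vdash\varphi$, then $(W,W)\Vdash\psi$.

*Proof.* That 1 implies 2 follows from Theorem 3.2, and that 2 implies 3 follows from Lemma 3.5.

Suppose 1 fails. By Theorem 3.2, there is a finite model with a possibility $s$ such that $s\Vdash\varphi$ and $s\nVdash\psi$. By regularity, there is a $t\between s$ with $t\Vdash\neg\psi$. Let $d$ bound the depths of negation normal forms of $\varphi$ and $\neg\psi$. Take a gadget of type $(s,2d+1)$, with worlds $W$, and the valuation of Lemma 4.3.

Applying that lemma to the root gives $(W,W)\Vdash\varphi$. By (G5), some piece $Q$ of label $t$ and order $2d$ is live at $W$, and the lemma gives $(A_Q,W)\Vdash\neg\psi$. Since $(A_Q,W)\between(W,W)$, we conclude that $(W,W)\nVdash\psi$. So 3 fails. ∎

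**Corollary 4.7.**

1. Every logic included in $\vDash_{\mathbf{EB}}$ has exactly the sequents derivable in $\mathsf O$ as its connective laws.
2. The ortholattice reducts of the epistemic extensions of finite Boolean algebras generate the variety of all ortholattices.
3. The free ortholattice on countably many generators embeds into $O(\wp(\mathbb N)^{\mathsf e})$.

*Proof.* Parts 1 and 2 are immediate. For part 3, take a finite model and a gadget, as in the preceding proof, for each of the countably many underivable $\mathcal L$-sequents. Place the gadgets on disjoint subsets of $\mathbb N$, with labels in the disjoint union of the models. Each piece is live only at subsets of its own gadget, so (G1) and (G2) continue to hold. Lemma 4.3 now gives one valuation refuting every underivable sequent. ∎

Part 1 applies to $\mathsf{EO}^+$. It also applies after adding the S5 principles and the restricted distributive laws that HM find plausible (their Proposition 5.12). None of these additions restores any further law of the connectives.

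## 5 Conservativity

Someone attached to a stronger orthologic might reply that epistemic frames simply validate too little, and propose adding the missing law to $\vDash_{\mathbf{EB}}$. We now show what this would cost.

**Theorem 5.1.** No logic that properly includes $\vDash_{\mathbf{EB}}$ permits ignorance.

*Proof.* Let $\vdash$ include $\vDash_{\mathbf{EB}}$, and suppose $\varphi\vdash\psi$ but $\varphi\nvDash_{\mathbf{EB}}\psi$. Let $\Phi$ contain the variables of both formulas. We use Theorem 3.4.4 throughout to pass between $\mathcal M_\Phi$ and $\vDash_{\mathbf{EB}}$.

Choose $(A,I)$ in $\mathcal M_\Phi$ making $\varphi$ but not $\psi$ true. Let $\chi=\chi_{A,I}$ and $\delta=\chi_{I,I}$. By Theorem 3.4.2, $\chi\vDash_{\mathbf{EB}}\varphi$. Hence $\chi\vdash\chi\wedge\psi$, and so
$$\Diamond\chi\vdash\Diamond(\chi\wedge\psi).$$
The only possibility with second coordinate $I$ that makes $\chi$ true is $(A,I)$, and it does not make $\psi$ true. By Lemma 3.6, the level $I$ satisfies both $\Diamond\chi$ and $\neg\Diamond(\chi\wedge\psi)$. Since $\delta$ is true only at $(I,I)$, it entails both formulas according to $\vDash_{\mathbf{EB}}$. Therefore $\delta\vdash\bot$.

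Now choose a surjection $g:W_\Phi\to I$. Let $\sigma$ replace each $\mathtt p\in\Phi$ by the disjunction of those $w$ such that $\mathtt p$ occurs positively in $g(w)$. For $v\in I$, the formula $\sigma v$ is classically equivalent to $\bigvee g^{-1}(v)$. So each such $\sigma v$ is satisfiable, and their disjunction is a tautology. Hence $\sigma\delta$ is true at $(W_\Phi,W_\Phi)$, which gives $\iota_\Phi\vDash_{\mathbf{EB}}\sigma\delta$. By closure under Boolean substitution, $\sigma\delta\vdash\bot$. Thus $\iota_\Phi\vdash\bot$. ∎

Combining this with Theorem 4.6 gives the promised argument against all stronger orthologics.

**Corollary 5.2.** If a logic includes $\vDash_{\mathbf{EB}}$ and has even one connective law not derivable in $\mathsf O$, then it proves $\iota_\Phi\vdash\bot$ for some $\Phi$.

## 6 Adding epistemic modality

The connective laws of $\vDash_{\mathbf{EB}}$ are simple: by Theorem 4.6 and the known complexity of $\mathsf O$, they are decidable in polynomial time (see Guilloud and Kunčak 2024). We now show that the laws involving $\Box$ cannot even be enumerated.

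A *domino system* is a finite nonempty set $D$ with relations $H,V\subseteq D^2$. A *tiling* is a map $\tau:\mathbb N^2\to D$ such that for all $n,m$,
$$(\tau(n,m),\tau(n+1,m))\in H\quad\text{and}\quad(\tau(n,m),\tau(n,m+1))\in V.$$
It is *periodic* if, for some $N\ge1$, it is invariant under adding $N$ to either coordinate.

**Theorem 6.1** (Berger 1966; Gurevich and Koryakov 1972; see also Jeandel 2010). Whether a domino system has a tiling is undecidable. Whether it has a periodic tiling is $\Sigma^0_1$-complete.

### 6.1 Moving between levels

For level formulas, write $\theta\to\theta'$ for $\neg(\theta\wedge\neg\theta')$. For any formula $\varphi$ and level formula $\theta$, define
$$[\varphi]\theta:=\Diamond\varphi\to\Diamond(\varphi\wedge\theta),\qquad\langle\varphi\rangle\theta:=\neg[\varphi]\neg\theta.$$
By Lemma 3.6, $c\vDash[\varphi]\theta$ iff either there is no $a$ with $(a,c)\Vdash\varphi$, or there is such an $a$ for which $\theta$ holds throughout $[a,c]$.

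In particular, suppose $B=\wp(W)$ and $[\![\varphi]\!]=e(Y)$. If $C$ meets $Y$, then $[\varphi]\theta$ says at $C$ that $\theta$ holds however we delete worlds outside $Y$ from $C$. Our formula will be designed with this case in mind, but it must also work when the variables denote arbitrary regular sets.

Take variables $p_1,\dots,p_6$, and let $\pi_i=p_i\wedge\bigwedge_{j\ne i}\neg p_j$. For $J\subseteq\{1,2,3,4\}$, let $\rho_J$ be the disjunction of the $\pi_j$ with $j\in\{1,\dots,6\}\setminus J$. We write $[J]$ and $\langle J\rangle$ for $[\rho_J]$ and $\langle\rho_J\rangle$, omitting set braces. Finally, let $\blacksquare\theta:=[\pi_5][\pi_6]\theta$.

### 6.2 Encoding tilings

Pair the indices by $1'=2$, $2'=1$, $3'=4$, $4'=3$. Horizontal positions will alternate between 1 and 2, and vertical positions between 3 and 4. Each of $\mathsf{full}_i$, $\mathsf{one}_i$, $\mathsf{next}_i$, and $\mathsf{tile}^{ij}_t$ below abbreviates $\Box q$ for its own fresh variable $q$.

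Given a domino system, let $\Delta$ be the conjunction of the following formulas. For $i,j\in\{1,2,3,4\}$:

- **(A1)** $\mathsf{one}_i\to[j]\mathsf{one}_i$ and $\neg\mathsf{one}_i\to[j]\neg\mathsf{one}_i$, for $j\ne i$;
- **(A2)** $\mathsf{next}_i\to\mathsf{one}_i\wedge\mathsf{one}_{i'}$, and $\mathsf{next}_i\to[j]\mathsf{next}_i$ for $j\notin\{i,i'\}$;
- **(A3)** $\bigwedge_j\mathsf{full}_j\to\langle i\rangle\mathsf{one}_i$;
- **(A4)** $\mathsf{one}_i\wedge\bigwedge_{j\ne i}\mathsf{full}_j\to\langle i,i'\rangle\mathsf{next}_i$.

For $i\in\{1,2\}$, $j\in\{3,4\}$, and $t,u\in D$:

- **(A5)** $\mathsf{one}_i\wedge\mathsf{one}_j\to\bigvee_{t\in D}\mathsf{tile}^{ij}_t$;
- **(A6)** $\mathsf{tile}^{ij}_t\to\blacksquare(\mathsf{one}_i\wedge\mathsf{one}_j\to\mathsf{tile}^{ij}_t)$;
- **(A7)** $\neg(\mathsf{next}_i\wedge\mathsf{tile}^{ij}_t\wedge\mathsf{tile}^{i'j}_{u})$ if $(t,u)\notin H$, and $\neg(\mathsf{next}_j\wedge\mathsf{tile}^{ij}_t\wedge\mathsf{tile}^{ij'}_{u})$ if $(t,u)\notin V$.

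Let
$$\Theta:=\bigwedge_{i\le4}\Diamond(\pi_i\wedge\mathsf{full}_i)\ \wedge\ \Diamond\pi_5\ \wedge\ \Diamond\pi_6\ \wedge\ \blacksquare\Delta.$$

**Proposition 6.2.** The formula $\Theta$ is satisfiable in some epistemic frame iff the domino system has a tiling. It is satisfiable in a finite epistemic frame iff the system has a periodic tiling.

*Proof.* **From tilings to models.** Given a tiling $\tau$, let $Z=\mathbb N$, or let $Z=\mathbb Z/N\mathbb Z$ if $\tau$ has period $N$. Let $Y_i=\{i\}\times Z$ for $i\le4$, let $Y_5$ and $Y_6$ be two further singletons, and let $W$ be the union of these six disjoint sets. Interpret $p_i$ as $e(Y_i)$. For a level $C\subseteq W$, write $C_i=\{x\mid(i,x)\in C\}$. By Lemma 3.6, we can interpret the other variables so that at $C$:

- $\mathsf{full}_i$ holds iff $C_i=Z$;
- $\mathsf{one}_i$ holds iff $C_i$ is a singleton;
- $\mathsf{next}_i$ holds iff $C_i=\{x\}$ and $C_{i'}=\{x+1\}$ for some $x$;
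- $\mathsf{tile}^{ij}_t$ holds iff $C_i=\{x\}$ and $C_j=\{y\}$ for some $x,y$ with $\tau(x,y)=t$.

Since $e$ is an embedding, $[J]$ ranges over deletions of worlds from $\bigcup_{j\in J}Y_j$, provided $C$ has a world outside that union. If it has none, $[J]\theta$ is vacuously true. The antecedents of (A3) and (A4) guarantee such a world. Moreover, $\blacksquare\theta$ holds at $C$ whenever $\theta$ holds at all nonempty subsets of $C$. It follows that (A1)–(A7) hold at every level and that $W\vDash\Theta$.

**From models to tilings.** Suppose $\Theta$ is satisfiable in $B^{\mathsf e}$. As it is a level formula, it holds at some level $c_0$. By Lemma 3.6, there are $z_1,\dots,z_6$ such that $(z_i,c_0)\Vdash\pi_i$ and, for $i\le4$, $\mathsf{full}_i$ holds throughout $[z_i,c_0]$. By Theorem 3.4.2, $(z_i,c)\Vdash\pi_i$ for all $c\in[z_i,c_0]$.

Note that if $(a,c)$ and $(b,c)$ make $\varphi$ and $\neg\varphi$ true, respectively, then $a\wedge b=0$. In particular, the $z_i$ are pairwise disjoint. For tuples $d=(d_1,\dots,d_4)$ with $d_i\le z_i$, put
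$$\ell(d)=d_1\vee d_2\vee d_3\vee d_4\vee z_5\vee z_6.$$
Call coordinate $j$ of $d$ *intact* if $d_j=z_j$, in which case $\ell(d)\vDash\mathsf{full}_j$. We establish three facts.

(i) *If $z_5\vee z_6\le c'\le c\le c_0$ and $c\vDash\blacksquare\theta$, then $c'\vDash\theta$.*

Since $(z_5,c)\Vdash\pi_5$, there is an $a$ such that $(a,c)\Vdash\pi_5$ and $[\pi_6]\theta$ holds throughout $[a,c]$. Let $c''=a\vee c'$. Since $(z_6,c'')\Vdash\pi_6$, there is a $b$ such that $(b,c'')\Vdash\pi_6$ and $\theta$ holds throughout $[b,c'']$. But $(a,c'')\Vdash\pi_5$, so $a\wedge b=0$. Hence $b\le c'\le c''$, and $c'\vDash\theta$.

(ii) *If $j$ is intact in $d$ and $\ell(d)\vDash[j]\theta$, then $\theta$ holds at $\ell(d')$ whenever $d'$ differs from $d$ at most in coordinate $j$.*

Since $(z_5,\ell(d))\Vdash\rho_{\{j\}}$, there is an $a$ such that $(a,\ell(d))\Vdash\rho_{\{j\}}$ and $\theta$ holds throughout $[a,\ell(d)]$. As $\rho_{\{j\}}\vdash_{\mathsf O}\neg\pi_j$ and $(z_j,\ell(d))\Vdash\pi_j$, we have $a\wedge z_j=0$. So $\ell(d')\in[a,\ell(d)]$.

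(iii) *If all coordinates outside $J$ are intact in $d$ and $\ell(d)\vDash\langle J\rangle\theta$, then $\ell(d')\vDash\theta$ for some $d'\le d$ in which those coordinates remain intact.*

Let $a$ be the join of the $z_j$ with $j\in\{1,\dots,6\}\setminus J$. Every possibility compatible with $(a,\ell(d))$ is compatible with $(z_j,\ell(d))$ for one of these $j$. So $(a,\ell(d))\Vdash\rho_J$, and some level in $[a,\ell(d)]$ satisfies $\theta$. That level has the required form.

By (i), $\Delta$ holds at every $\ell(d)$. By (A1) and (ii), whether $\mathsf{one}_i$ holds at $\ell(d)$ depends only on $d_i$: start with the other coordinates intact and change them one at a time. Call $d_i$ *selected* if $\mathsf{one}_i$ holds. In what follows, coordinates that are not mentioned are intact.

By (A3) and (iii), there is a selected $x_0$ in coordinate 1. Given a selected $x_n$ in coordinate $i\in\{1,2\}$, (A4) and (iii) give $x_n^-\le x_n$ in coordinate $i$ and $x_{n+1}$ in coordinate $i'$ such that $\mathsf{next}_i$ holds at the tuple with these two entries. By (A2), $x_{n+1}$ is selected. Construct $y_m$ and $y_m^-$ in the same way in coordinates 3 and 4.

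Where $x_n$ and $y_m$ occupy coordinates $i$ and $j$, use (A5) to choose $\tau(n,m)$ such that $\mathsf{tile}^{ij}_{\tau(n,m)}$ holds at the tuple with entries $x_n,y_m$.

To check the horizontal constraint, let $d$ have entries $x_n^-,x_{n+1},y_m$. By (A2) and (ii), $\mathsf{next}_i$ holds at $\ell(d)$. So do $\mathsf{one}_i$, $\mathsf{one}_{i'}$, and $\mathsf{one}_j$. Moreover, $d$ lies below both the tuple with entries $x_n,y_m$ and the tuple with entries $x_{n+1},y_m$. By (A6) and (i),
$$\ell(d)\vDash\mathsf{tile}^{ij}_{\tau(n,m)}\wedge\mathsf{tile}^{i'j}_{\tau(n+1,m)}.$$
Then (A7) gives $(\tau(n,m),\tau(n+1,m))\in H$. The vertical constraint is symmetric, so $\tau$ is a tiling.

Finally, suppose $B$ is finite. Make each choice above a function of the current entries and their coordinates. Then both sequences are eventually periodic, and a translate of $\tau$ is a periodic tiling. ∎

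**Theorem 6.3.** The set of laws of $\vDash_{\mathbf{EB}}$ is $\Pi^0_1$-complete, and hence not recursively enumerable. The set of sequents valid in all epistemic frames, finite or infinite, is undecidable.

*Proof.* By Lemma 3.5, a sequent fails to be a law iff it has a finite countermodel, so the set of laws is $\Pi^0_1$. By Proposition 6.2, the sequent $\Theta\Rightarrow\bot$ is a law iff the domino system has no periodic tiling, and it is valid in all epistemic frames iff the system has no tiling. Now apply Theorem 6.1. ∎

Thus every recursively enumerable system of schemata that is sound for $\vDash_{\mathbf{EB}}$ omits some of its laws. Also, HM's decision procedure for formulas with Boolean variables cannot be extended to formulas with propositional variables. Theorem 6.3 is no obstacle to axiomatizing $\vDash_{\mathbf{EB}}$ itself by principles restricted to Boolean formulas.

## 7 Comparisons

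The closest earlier work is HM, to whom the semantics and the question are due. They show that particular laws, including distributivity, disjunctive syllogism, and orthomodularity, fail for epistemic modals. Their completeness theorems concern classes of abstract algebras and frames, which leaves open whether the frames built from worlds obey additional connective laws. Theorem 4.6 shows that they do not. Other recent work on modal orthologics has pursued different questions, such as translations between logics and their joint validities (Holliday and Massas 2026; Aguilera and Massas 2026).

In form, Theorem 4.6 resembles de Jongh's (1970) theorem that the propositional logic of Heyting arithmetic is exactly intuitionistic logic, and Solovay's (1976) completeness theorem for provability logic. We take from that tradition the strategy of simulating a finite countermodel inside an intended interpretation. The simulation in § 4.2 is specific to epistemic frames.

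On the algebraic side, Santocanale and Wehrung (2014, 2018) study other concrete families of ortholattices of regular sets. They show that the permutohedra satisfy a nontrivial lattice identity, whereas extended permutohedra on arbitrary posets satisfy none. Corollary 4.7.2 is a result of the second kind, for identities that may also involve negation.

Our laws form what Holliday, Hoshi, and Icard (2012) call the substitution core of a logic. The nearest analogue of Theorem 6.3 concerns inquisitive logic, which is decidable but whose substitution core is Medvedev's logic (Ciardelli and Roelofsen 2011). Almeida and Knudstorp (2026) and Pawlowski (2026) have shown that Medvedev's logic is undecidable, also by way of periodic tilings. Our proof does not use their results. Its use of several coordinates is in the spirit of undecidability proofs for products of three or more modal logics (Hirsch, Hodkinson, and Kurucz 2002). The additional step here is to recover those coordinates from arbitrary propositions, as in facts (i)–(iii).

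## 8 Conclusion

We asked how much classical logic survives epistemic modals. For the semantics of epistemic frames, the answer has three parts. The surviving laws of the connectives are exactly those of the minimal orthologic. Nothing can be added to the logic without making some state of ignorance contradictory. And the surviving modal laws exceed every effective system of schemata.

These conclusions are relative to that semantics. Theorem 5.1 says that $\vDash_{\mathbf{EB}}$ is maximal among logics that permit ignorance, not that it is the only maximal one. Someone who rejects some of its entailments may therefore still defend a stronger orthologic. Our general counterexamples are also far too long to test against speakers' judgments. It would be valuable to know how few worlds suffice to refute a given law, and how weak a set of modal principles can replace $\vDash_{\mathbf{EB}}$ in Corollary 5.2.
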